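# Exact Maximum Speed Of Evolution Of A Quantum State With Any Number Of Bounded Energy Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the shortest time in which a quantum state can evolve to a given fidelity under a time-independent Hamiltonian when an arbitrary collection of its energy moments above and below a reference level is bounded. However many moments are involved, a fastest state needs at most four energy levels, and three do not always suffice. The resulting bound is tight for every fidelity and all values of the moment bounds. It contains Chau's bound, is never weaker than the optimized Chau-Zeng bound, and can exceed the latter by an arbitrarily large factor. A companion bound gives the exact joint limit set by the average absolute deviation from the median, the standard deviation and the mean of the energy.

## I. Motivations And Earlier Results

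No computer runs faster than its quantum state can change, and this rate is limited by energy [1]. Set $\hbar=1$ and fix $\epsilon\in[0,1)$. Let $\tau$ be the first time at which a state $\rho$, evolving under a time-independent Hamiltonian $H$, has fidelity $F\le\epsilon$ with its initial value. Mandelstam and Tamm [2] showed that

$$\tau\ge\tau_{\rm MT}\equiv\frac{\cos^{-1}\sqrt\epsilon}{\Delta E},\tag{1}$$

where $\Delta E$ is the standard deviation of the energy. The Margolus-Levitin bound $\tau_{\rm ML}$ [3] is inversely proportional to $E-E_0$, the mean energy above the ground state. It was extended to all $\epsilon$ in Refs. [4,5]. Chau [6] used the average absolute deviation $\mathscr DE=\langle|H-M|\rangle$ from the median energy $M$ and proved

$$\tau\ge\tau_{\rm C}\equiv\frac{1-\sqrt\epsilon}{A\,\mathscr DE},\qquad A=\max_{x>0}\frac{1-\cos x}{x}\approx0.7246.\tag{2}$$

The maximum occurs at $x_m\approx2.331$.

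Bounds based on other moments [7,8] and on $E_{\max}-E$ [9] followed, and Chau and Zeng [10] unified this line of work. For a reference energy $E_r$, write $X=H-E_r$, $X_\pm=\max(\pm X,0)$ and

$$f_\theta(x)=\cos\theta-\cos(\theta+x),\qquad A_{p,\theta}=\sup_{x>0}f_\theta(x)/x^p .$$

Their optimized bound is

$$\tau\ge\tau_{\rm CZ}\equiv\sup_{p,\theta,E_r}\left[\frac{\cos\theta-\sqrt\epsilon}{A_{p,\theta}\langle X_+^p\rangle+A_{p,-\theta}\langle X_-^p\rangle}\right]^{1/p},\tag{3}$$

where $0<p\le2$, $|\theta|\le\cos^{-1}\sqrt\epsilon$, and $\theta=0$ if $p>1$. Recent work has further classified the states that saturate single-moment bounds [11].

Each term in Eq. (3) uses one exponent, and less is known when several moments are constrained together. For $\epsilon=0$, Levitin and Toffoli [12] showed that $\max(\tau_{\rm MT},\tau_{\rm ML})$ cannot be improved at any ratio $\Delta E/(E-E_0)$. Chau [13] obtained many-moment bounds from polynomials lying below the cosine, but noted that no efficient way to optimize over them was known.

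Here I solve the problem for any finite or infinite family of upper bounds on the moments $\langle X_\pm^p\rangle$, $p>0$. The answer, Eq. (10), is a minimization over four-level states. A second bound, Eq. (12), also takes $\Delta E$ into account. Bounding a shifted cosine from below is the method of Refs. [3,4,6,10,13], and the duality and quadrature tools are classical [14,15]. The general moment theory allows the number of levels to grow with the number of constraints. The new ingredient is a count of tangency points that is independent of that number.

## II. The New Evolution Time Bounds

### A. Two Auxiliary Results

In this subsection $|\theta|<\pi/2$, $f=f_\theta$ and

$$g(x)=g_\theta(x)\equiv\frac{f_\theta(x)}x=\int_0^1\sin(\theta+sx)\,ds.\tag{4}$$

On $[0,2\pi]$, $f$ is maximal only at $\pi-\theta$. If $\theta\ge0$, differentiating Eq. (4) twice shows that $g$ is strictly concave on $[0,\pi-\theta]$.

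Call a finite sum $\Pi(x)=\sum_p\lambda_px^p$ with all $p\ge0$ and $\lambda_p\ge0$ a *power sum*. If $\Pi\ge f$ on $(0,2\pi]$, call the points of equality *contacts*.

**Lemma 1.** *There are at most two contacts, and they lie in $(0,\pi-\theta]$. There is at most one if $\theta\le0$, or if $\Pi$ has no exponent in $(1,2)$.*

*Proof.* Since $\Pi$ is nondecreasing, no contact lies beyond $\pi-\theta$. So every contact is a point of tangency, and $f=\Pi>0$ there.

Let $\theta\le0$. As $f=2\sin(x/2)\sin v$ with $v=x/2+\theta$, contacts lie in $(-2\theta,\pi-\theta]$, where $0<v\le\pi/2$. On this interval

$$xf'/f=(x/2)\cot(x/2)+(v+|\theta|)\cot v$$

is strictly decreasing. But $x\Pi'/\Pi$ is nondecreasing, because $\ln\Pi$ is convex in $\ln x$. Hence there is at most one contact.

Now let $\theta>0$. If no exponent lies in $(1,2)$, then $\Pi(x)/x$ is convex, so it touches the strictly concave $g$ at most once.

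For general exponents, suppose that $y_1<y_2<y_3$ are contacts. I first construct

$$Q(x)=c_1x^{r_1}+c_2x^{r_2},\qquad 0\le r_1<r_2,\quad c_1,c_2\ge0,$$

which matches $\Pi$ in value and slope at $y_1$ and $y_2$ and obeys $Q(y_3)\le\Pi(y_3)$. If $\Pi$ has at most two terms, take $Q=\Pi$.

Otherwise, consider $y_1^p,\,py_1^p,\,y_2^p,\,py_2^p$ as functions of $p$. By Rolle's theorem, a nontrivial combination of them has at most three real zeros counted with multiplicity, so they form a Chebyshev system. With $y_3^p$ adjoined, there are at most four zeros. For a Chebyshev system of four functions on a compact interval, any finite positive measure with at least three support points has the same four integrals as some positive measure on two interior points. (This is the lower principal representation; see Chap. II of Ref. [14].)

Applied to the weights $\lambda_p$, this theorem gives a $Q$ with the required values and slopes. Let $h(p)$ be the combination of the four functions that matches $y_3^p$ in value and slope at $r_1$ and $r_2$. Then $y_3^p-h(p)$ has two double zeros and no others, and it is positive for large $p$. So it is nonnegative, and

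$$\Pi(y_3)\ge\sum_p\lambda_ph(p)=c_1h(r_1)+c_2h(r_2)=Q(y_3).$$

Next put $\phi=x^{-r_1}(f-Q)$. Its derivative vanishes at $y_1$, at $y_2$ and at a point between them. It also vanishes somewhere in $(y_2,\pi-\theta]$, because $\phi(y_3)\ge0=\phi(y_2)$ while $\phi'(\pi-\theta)\le0$. By Rolle's theorem,

$$R\equiv x^{1+r_2}\left(x^{1+r_1-r_2}\phi'\right)'=x^2f''+(1-r_1-r_2)xf'+r_1r_2f$$

has three distinct zeros in $(0,\pi-\theta)$. Since $R(0)=0$, so does

$$R'=\sin\eta\,\left[(1-r_1)(1-r_2)+(3-r_1-r_2)\,x\cot\eta-x^2\right],\qquad\eta=\theta+x.\tag{5}$$

This is impossible if $x\cot\eta$ is strictly concave as a function of $x^2$. Its second derivative with respect to $x^2$ has the sign of

$$W=2x^2\cos\eta-x\sin\eta-\cos\eta\sin^2\eta ,$$

so it remains to show that $W<0$.

If $\eta\ge\pi/2$, then $x>\eta-\pi/2\ge|\cos\eta|$, which gives $W<0$. If $\eta<\pi/2$, then at fixed $\eta$ the expression $W$ is convex in $x\in[0,\eta]$ and negative at $x=0$. At $x=\eta$ it is negative by Wilker's inequality [16],

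$$\left(\frac{\sin\eta}\eta\right)^2+\frac{\tan\eta}\eta>2.\tag{6}$$

Indeed, the product of these two terms exceeds 1, since $(\sin\eta/\eta)^3>(1-\eta^2/6)^3>1-\eta^2/2+\eta^4/24>\cos\eta$. ∎

The second auxiliary result concerns the tangents of $g$. Put $x_*=\max(0,-2\theta)$.

**Lemma 2.** *On $[0,\infty)$, $g$ has a unique maximum point $x_\theta\in(x_*,\pi-\theta)$, and it increases on $[x_*,x_\theta]$. For $y\in[x_*,x_\theta]$,*

$$g(x)\le g(y)+g'(y)(x-y)\quad\text{for all }x\ge0.\tag{7}$$

*Moreover,*

$$\cos(\theta+x_\theta)\le0,\qquad\text{and}\qquad\sin(\theta+y)\ge\sin\theta\ \text{ if }\theta\ge0.\tag{8}$$

*Proof.* I first show that $g$ is strictly concave on $[x_*,\pi-\theta]$ and that its tangents there lie above $g$ on $[0,\pi-\theta]$. This is clear for $\theta\ge0$.

For $\theta<0$, the identity $(x^3g'')'=-x^2\sin(\theta+x)$ shows that on $[0,\pi-\theta]$, $g$ is strictly convex up to some point $\xi$ and strictly concave afterwards. Since $g(x_*)=0$ and $g'(x_*)=-\sin\theta/x_*$, the tangent at $x_*$ passes through $(0,g(0))$. This forces $\xi<x_*$. The intercept $g(y)-yg'(y)$ increases on the concave part. Hence each tangent at $y\ge x_*$ lies above $g$ at $0$ and on $[\xi,\pi-\theta]$, and by convexity also on $[0,\xi]$.

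Now $g'(x_*)>0>g'(\pi-\theta)$, and $g(x)<g(\pi-\theta)$ for $x>\pi-\theta$. This gives the unique maximum and Eq. (7). At the maximum, $\cos(\theta+x)=f''=2g'+xg''\le0$. For $\theta\ge0$, $\sin(\theta+y)=g(y)+yg'(y)\ge g(0)=\sin\theta$. ∎

By uniqueness, $x_\theta$ depends continuously on $\theta$.

### B. The Pure State Case

Regard $X$ as a random variable distributed according to the state. Then $\sqrt{F}=|\langle e^{iXt}\rangle|$ at time $t$. Let $\mathcal S$ be the set of distributions on $[-2\pi,2\pi]$ that take at most three nonzero values. It is compact under weak convergence.

I claim that for every $X$ and $t>0$, some $Y\in\mathcal S$ satisfies

$$|\langle e^{iY}\rangle|\le|\langle e^{iXt}\rangle|,\qquad\langle Y_\pm^p\rangle\le t^p\langle X_\pm^p\rangle\quad\text{for all }p>0.\tag{9}$$

Move each value of $tX$ toward zero by multiples of $2\pi$ until it lies in $[-2\pi,2\pi]$, and call the result $Z$. This preserves the amplitude and increases no moment. Fix a finite nonempty set $P$ of exponents. For $0<s\le1$, let $\mathcal F_s$ be the compact convex set of distributions on $[-2\pi,2\pi]$ with

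$$\langle Y_\pm^p\rangle\le s^p\langle Z_\pm^p\rangle\quad\text{for }p\in P.$$

If $Z_+$ or $Z_-$ vanishes almost surely, delete that open half of the interval together with its constraints. Then $Y=0$ satisfies all constraints strictly.

Let $d(s)$ be the minimum of $|\langle e^{iY}\rangle|$ on $\mathcal F_s$. Rescaling $Y$ gives $0\le d(s')-d(s)\le2\pi(1-s'/s)$ for $s'\le s$, so $d$ is continuous. Markov's inequality gives $d(s)\to1$ as $s\to0$.

Suppose $d(s)>0$, and let $Y$ be a minimizer, with $\langle e^{iY}\rangle=d(s)e^{-i\theta}$. This is the point nearest the origin in a convex set of amplitudes. Hence $Y$ also minimizes $\langle\cos(\theta+Y)\rangle$ on $\mathcal F_s$. Comparison with $Y=0$ gives $\cos\theta\ge d(s)$, so I may take $|\theta|<\pi/2$.

By the Lagrange multiplier theorem for strictly feasible convex problems [15], there are $\lambda_p^\pm\ge0$ such that $Y$ minimizes the mean of

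$$\cos(\theta+y)+\sum_{p\in P}\left(\lambda_p^+y_+^p+\lambda_p^-y_-^p\right)$$

among all distributions on the interval. So $Y$ is concentrated where this function takes its least value $c$, and $c\le\cos\theta$. Equivalently, the power sums

$$\Pi_\pm(x)=\cos\theta-c+\sum_{p\in P}\lambda_p^\pm x^p$$

lie above $f_{\pm\theta}$, and every nonzero value of $Y_\pm$ is a contact. One of $\pm\theta$ is nonpositive. By Lemma 1, $Y$ therefore takes at most $2+1$ nonzero values.

If $d(1)>0$, this proves Eq. (9) for $p\in P$. If $d(1)=0$, let $s$ increase to the first zero of $d$ and take a convergent subsequence of minimizers. The limit lies in $\mathcal S\cap\mathcal F_1$ and has zero amplitude. Thus any finitely many of the closed conditions in Eq. (9) can be met in the compact set $\mathcal S$. Hence all can be met at once, which proves the claim.

The same argument gives smaller classes, also compact, in three cases.

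1. If exponents in $(1,2)$ are omitted from Eq. (9), Lemma 1 leaves at most one nonzero value of each sign.
2. If $X\ge0$, one nonzero value suffices. Indeed, $\theta>0$ would give $0\le Y\le\pi-\theta$, contradicting $\langle\sin Y\rangle=-d(s)\sin\theta<0$.
3. If only the absolute moments $\langle|X|^p\rangle$ are compared, a symmetric $Y$ with values $0,\pm y$ suffices. To see this, first give $X$ a random sign, which replaces the amplitude by its real part. Then $\mathcal F_s$ is reflection invariant, so the minimizer can be taken symmetric, and $\theta=0$.

Now let $P_+$ and $P_-$ be arbitrary nonempty sets of positive exponents, and suppose that $\langle X_\pm^p\rangle\le B_p^\pm<\infty$ for $p\in P_\pm$. Applying Eq. (9) at $t=\tau$, I obtain the main result:

$$\boxed{\ \tau\ge\tau_4\equiv\min_{\substack{Y\in\mathcal S\\|\langle e^{iY}\rangle|^2\le\epsilon}}\ \ \sup_{\pm,\ p\in P_\pm}\left(\frac{\langle Y_\pm^p\rangle}{B_p^\pm}\right)^{1/p}.\ }\tag{10}$$

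Here $0/0$ is read as $0$. The minimum exists by lower semicontinuity. It involves only three phases and three weights, whatever the number of moments.

The standard deviation is measured from the mean, which the reduction above need not preserve. For the second bound I therefore fix the first moments and bound the second:

$$\langle X_\pm\rangle=m_\pm,\qquad\langle X_\pm^2\rangle\le m_\pm a_\pm,\qquad u_\pm\equiv m_\pm/a_\pm ,$$

with $a_\pm=u_\pm=0$ if $m_\pm=0$. Put $G_\theta(y)=\max_{0\le x\le y}g_\theta(x)$ and

$$L(t)=\max_\theta\left[\cos\theta-tm_+G_\theta(a_+t)-tm_-G_{-\theta}(a_-t)\right],\tag{11}$$

where $|\theta|\le\pi/2$ and $-a_+t/2\le\theta\le a_-t/2$. The function $L$ is continuous, and $L(0)=1$.

If $\theta=\pm\pi/2$ is allowed, the bracket is nonpositive there, since $g_{-\pi/2}(\pi)=0$ and $g_{\pi/2}(0)=1$. For any other allowed $\theta$, set $y_\pm=\min(a_\pm t,x_{\pm\theta})$. Multiplying Eq. (7) by $x=tX_+$ and averaging gives

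$$\langle f_\theta(tX_+)\rangle\le tm_+\left[g_\theta(y_+)+g_\theta'(y_+)(a_+t-y_+)\right]=tm_+g_\theta(y_+)=tm_+G_\theta(a_+t).$$

The same holds for $X_-$ with $-\theta$. Since

$$\sqrt F\ge\langle\cos(\theta+tX)\rangle=\cos\theta-\langle f_\theta(tX_+)\rangle-\langle f_{-\theta}(tX_-)\rangle,$$

I conclude that

$$\boxed{\ \sqrt F\ge L(t),\qquad\tau\ge\tau_3\equiv\inf\{t\ge0:L(t)\le\sqrt\epsilon\}.\ }\tag{12}$$

### C. The Mixed State Case

For a mixed state,

$$\sqrt F=\left\|\sqrt\rho\,e^{-iHt}\sqrt\rho\right\|_1\ge\left|{\rm Tr}\,\rho e^{-iHt}\right|=|\langle e^{iXt}\rangle|.$$

The derivations above need only this inequality. So Eqs. (10) and (12) hold for mixed states too. No discreteness of the spectrum is assumed.

### D. Tightness Of The Bounds

*The bound $\tau_4$ is attained whenever it is finite.* Let $Y$ be a minimizer in Eq. (10). Since $\epsilon<1$, $Y$ is not identically zero, so $\tau_4>0$. Take a pure state for which $X$ is distributed as $Y/\tau_4$. It meets every moment bound and has $F\le\epsilon$ at time $\tau_4$.

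*Four levels can be necessary.* Let $X$ be uniform on $\{-2,-1,0,4\}$, so that $\langle X\rangle=1/4$. Use all its one-sided moments as the bounds. The limits $p\to\infty$ and $p\to0$ show that any admissible $X'$ lies in $[-2,4]$ and has weight at least $1/4$ at zero. Furthermore,

$${\rm Var}\,X'\le\left\langle(X'-\tfrac14)^2\right\rangle\le\tfrac72\langle X'_+\rangle+\langle X_-'^2\rangle+\tfrac12\langle X'_-\rangle+\tfrac1{16}\le{\rm Var}\,X.$$

Equality requires $X'$ to take a positive value and $X'_-$ to have the same first two moments as $X_-$. If $X'_-$ then took only one nonzero value, one would have

$$\langle X_-'^{3/2}\rangle=\sqrt{\langle X_-\rangle\langle X_-^2\rangle}>\langle X_-^{3/2}\rangle,$$

which is forbidden. So equality needs at least four levels.

By compactness, admissible states with at most three levels have standard deviation at most some $\sigma<\Delta E$. By Eq. (1), they need a time of at least $\cos^{-1}(\sqrt\epsilon)/\sigma$. The pure state with distribution $X$ needs $[1+o(1)]\cos^{-1}(\sqrt\epsilon)/\Delta E$ as $\epsilon\to1$, so it is faster than all of them for $\epsilon$ near 1.

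*The bound $\tau_3$, when finite, is attained if $u_\pm\le1/2$.* Let $t>0$ and $L(t)>0$. For an allowed $\theta$ with $|\theta|<\pi/2$, define

$$w_\pm=\frac{tm_\pm}{y_\pm},\qquad w_0=1-w_+-w_-,\qquad z(\theta)=w_0+w_+e^{iy_+}+w_-e^{-iy_-},$$

with $w_\pm=0$ if $m_\pm=0$. Then $z$ is continuous, and the bracket in Eq. (11) equals ${\rm Re}\,e^{i\theta}z(\theta)$. Let $\vartheta$ maximize it, so that $|\vartheta|<\pi/2$.

I first show that $J={\rm Im}\,e^{i\vartheta}z(\vartheta)$ vanishes. Because $y_\pm\le a_\pm t$, the definition of $G$ gives

$${\rm Re}\,e^{i\theta}z(\theta)\le L(t)\le{\rm Re}\,e^{i\vartheta}z(\theta).$$

If $\vartheta$ is not the left endpoint of the allowed interval, subtracting and letting $\theta\uparrow\vartheta$ gives $J\le0$. If it is the left endpoint, then $y_+=a_+t=-2\vartheta$ and $w_+=u_+$. In that case Eq. (8) gives $J\le(1-2u_+)\sin\vartheta\le0$. The mirror argument gives $J\ge0$. Hence

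$$L(t)=w_0e^{i\vartheta}+w_+e^{i(\vartheta+y_+)}+w_-e^{i(\vartheta-y_-)}.\tag{13}$$

Next I show that $w_0\ge0$. There are three cases, up to reflection.

- If $y_\pm=a_\pm t$ for both signs, then $w_\pm=u_\pm\le1/2$.
- If $y_\pm=x_{\pm\vartheta}$ for both signs, the last two terms of Eq. (13) have nonpositive real parts by Eq. (8). So $w_0>0$.
- If $y_+=x_\vartheta$ and $y_-=a_-t$, Eqs. (8) and (13) give $w_+<|L-w_+e^{i(\vartheta+y_+)}|\le|w_0|+u_-$. For $w_0<0$, the right side would equal $w_++2u_--1\le w_+$, a contradiction.

So there is a pure state with weights $w_0,w_\pm$ on the levels $E_r$ and $E_r\pm y_\pm/t$. It has first moments $m_\pm$, second moments at most $m_\pm a_\pm$, and $\sqrt F=L(t)$ at time $t$. Letting $t\uparrow\tau_3$ along a subsequence on which the weights and levels converge gives a state attaining $\tau_3$.

## III. Comparison With Earlier Evolution Time Bounds

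### A. The Chau-Zeng Bound

Give $\tau_4$ the moments used in any term of Eq. (3), and possibly others. The state attaining $\tau_4$ obeys Eq. (3) with moments no larger than the given ones, so $\tau_4$ is at least that term. With all finite moments included and $E_r$ optimized, it follows that $\tau_4\ge\tau_{\rm CZ}$ for every state.

The ratio of the two is unbounded. Fix $0<\epsilon<1$. Consider the pure state with weight $\delta=e^{-n}$ on the level $e^{n^2}$ and weight $(1-\delta)/2$ on each of the levels $-1$ and $0$. As $n\to\infty$, $\tau\to2\cos^{-1}\sqrt\epsilon$.

Evaluating $f_{\pm\theta}$ at $\pi\mp\theta$ gives $A_{p,\pm\theta}\ge(1+\cos\theta)/(3\pi/2)^p$. So each term of Eq. (3) is at most

$$\frac{3\pi}2\left[\frac{1-\sqrt\epsilon}{2\langle|H-E_r|^p\rangle}\right]^{1/p}.$$

For $p\le n^{-1/2}$, the moment here is at least $(1-\delta)/2$, because $|E_r|^p+|E_r+1|^p\ge1$. For larger $p$ and $n\ge2$, it is at least $\delta(e^{n^2}/2)^p$. Thus, for large $n$,

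$$\tau_{\rm CZ}\le\max\left\{\frac{3\pi}2\left(\frac{1-\sqrt\epsilon}{1-\delta}\right)^{\sqrt n},\ 3\pi e^{n^{3/2}-n^2}\right\}\longrightarrow0.$$

Now take $E_r=0$ and give $\tau_4$ only two numbers, $\langle X_-^n\rangle\le1/2$ and $\langle X_+^{1/(2n)}\rangle\le e^{-n/2}$. Fix $\gamma\in(0,1/2)$. By Markov's inequality, the weight outside $[-1-\gamma,\gamma]$ tends to zero uniformly over admissible states. So they all obey $\sqrt F\ge\cos[(\tfrac12+\gamma)t]-o(1)$ for $t\le\pi$. Since one of them attains $\tau_4$,

$$\tau_4/\tau\to1\qquad\text{while}\qquad\tau_{\rm CZ}/\tau\to0.\tag{14}$$

The bound $\tau_3$ gains on ordinary states as well. If $u_\pm\le1/2$ and $a_\pm t<\pi/3$, then $|\theta|<\pi/6$ in Eq. (11), and Eq. (8) gives $y_\pm=a_\pm t$. Taking $\theta=0$ shows that $L>0$. So Eqs. (12) and (13) become

$$F\ge\left|1-u_+-u_-+u_+e^{ia_+t}+u_-e^{-ia_-t}\right|^2.\tag{15}$$

With $E_r$ at the middle level, this is an equality for every pure three-level state whose outer weights are at most $1/2$. By Theorem 1 of Ref. [10], such a state saturates no term of Eq. (3) at these times unless its energy distribution is symmetric. Saturation with $p>1$ requires symmetry, and $p\le1$ requires an occupied level whose phase is at least $\pi/2$ from that of the amplitude.

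### B. The Chau Bound

Suppose that $\langle|X|^p\rangle\le B_p$ for $p\in P$. By case 3 of Sec. II B, only amplitudes of the form $1-\alpha(1-\cos y)$ with $0\le\alpha\le1$ matter. The tight bound is therefore

$$\tau\ge\min_{\cos^{-1}\sqrt\epsilon\,\le\,y\,\le\,\pi}\ \sup_{p\in P}\ y\left[\frac{1-\sqrt\epsilon}{(1-\cos y)B_p}\right]^{1/p}.\tag{16}$$

For $P=\{1\}$ and $E_r=M$, this is Eq. (2).

Now add $S^2=\langle(H-M)^2\rangle$. The $p=1$ entry decreases up to $y=x_m$, whereas the $p=2$ entry increases. They cross where $1-\cos y=\kappa\equiv(1-\sqrt\epsilon)S^2/(\mathscr DE)^2$. Hence the tight bound is

$$\tau\ge\frac{\mathscr DE}{S^2}\cos^{-1}(1-\kappa)>\tau_{\rm C}\qquad\text{if }\kappa<1-\cos x_m\approx1.689,\tag{17}$$

and it is $\tau_{\rm C}$ otherwise. This particular inequality can also be derived from Ref. [8] with Hölder's inequality, but Eq. (16) gives the optimum for every $P$. Table I shows some values.

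| Energy distribution | $\tau_{\rm MT}/\tau$ | $\tau_{\rm ML}/\tau$ | $\tau_{\rm C}/\tau$ | Eq. (17)$/\tau$ |
|---|---|---|---|---|
| Two levels, equal weights | 1 | 1 | 0.879 | 1 |
| Three equally spaced levels, equal weights | 0.919 | 0.75 | 0.988 | 1 |
| Uniform on an interval | 0.866 | 0.5 | 0.879 | $\frac3{2\pi}\cos^{-1}(-\frac13)\approx0.912$ |

*Table I. Bounds for pure states at $\epsilon=0$. The first three numerical columns are from Ref. [6].*

### C. The Mandelstam-Tamm And Margolus-Levitin Bounds

For a state with finite $\Delta E$, choose $E_r=M$ and $a_\pm=\langle X_\pm^2\rangle/m_\pm$. The Cauchy-Schwarz inequality gives $u_\pm\le\Pr(\pm X>0)\le1/2$, so $\tau_3$ is attained by a three-level state. That state has the same mean energy and the same $\langle|H-M|\rangle$ as the given one. Its second moment is no larger, and its levels lie within the original energy range.

Consequently, *under any simultaneous upper bounds on $\mathscr DE$, $\Delta E$, $E-E_0$ and $E_{\max}-E$, no state is faster than all the admissible pure three-level states.* Applying the older bounds to the state attaining $\tau_3$ also shows that

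$$\tau_3\ge\max(\tau_{\rm C},\tau_{\rm MT},\tau_{\rm ML}).\tag{18}$$

For the pair $E-E_0$ and $\Delta E$, the tight bound is

$$\tau\ge\min_{\frac{1-\sqrt\epsilon}2\le u\le\frac12}\ 2\max\left\{\frac u{E-E_0},\frac{\sqrt{u(1-u)}}{\Delta E}\right\}\sin^{-1}\sqrt{\frac{1-\epsilon}{4u(1-u)}}.\tag{19}$$

To prove this, note that a two-level state with gap $a$ and upper weight $u$ has $F=1-4u(1-u)\sin^2(at/2)$. A weight $u>1/2$ is never better than $1-u$. So the right side of Eq. (19) is the least time among admissible two-level states. If $\Delta E\le E-E_0$, it equals $\tau_{\rm MT}$, which bounds all states. Otherwise, choose $E_r=E_0$. Then $u_-=0$ and

$$u_+=\frac{(E-E_0)^2}{(E-E_0)^2+(\Delta E)^2}<\frac12,$$

so $\tau_3$ is attained by an admissible two-level state.

Keeping only the first entry of the maximum in Eq. (19) gives $\tau_{\rm ML}$ in the form of Ref. [5]. Keeping only the second gives $\tau_{\rm MT}$, with $u=1/2$ as the unique minimizer. For $0<\epsilon<1$, the first expression has positive slope at $u=1/2$, so the two have no common minimizer.

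Hence Eq. (19) strictly exceeds $\max(\tau_{\rm MT},\tau_{\rm ML})$ at and near the ratio $\Delta E/(E-E_0)$ where these two bounds agree. The optimality at every ratio found in Ref. [12] for $\epsilon=0$ thus fails for every $\epsilon\in(0,1)$.

## IV. Conclusions

I have shown that $\tau_4$ is the exact minimum evolution time under any family of upper bounds on one-sided energy moments about a common reference level. Four levels always suffice to attain it and are sometimes needed. It includes Chau's bound and improves the optimized Chau-Zeng bound by an unbounded factor. The companion bound $\tau_3$ reduces the joint problem for $\mathscr DE$, $\Delta E$ and $E-E_0$ to three levels.

The optimality of $\tau_4$ refers to upper bounds on the moments. If the exact values of many moments are known, bounds of the type in Ref. [13] may be stronger.
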